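\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\def\U{\mathcal U}
\def\V{\mathcal V}
\def\Y{\mathcal Y}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fl{\mathfrak l}
\def\ft{\mathfrak t}
\def\PP{\mathfrak P}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{Letzter's bijection for arbitrary super Lie algebras}
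\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every finite dimensional super Lie algebra $\g$ over a field of characteristic $0$, there is a bijection
\[ \Phi:\Spec_{\mathrm{gr}}\U(\g)\longrightarrow\Spec\U(\g_0) \]
such that $\Phi(I)$ is a minimal prime over $I\cap\U(\g_0)$ for every graded prime ideal $I$. It restricts to a bijection of primitive spectra, and it preserves Gelfand--Kirillov dimensions and associated varieties. Bijections between these spectra were obtained by Letzter for completely solvable super Lie algebras and for classical ones of type I. We deduce the existence of $\Phi$ from a canonical statement: the matrix of multiplicities of the primes of $\U(\g_0)$ in the graded primes of $\U(\g)$ has linearly independent rows and linearly independent columns. The rows are treated by reduction modulo $p$, and the columns by Adams operations.
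\end{abstract}

\section*{Introduction}

The goal of this article is to parametrize the graded prime and primitive ideals of the enveloping algebra of an arbitrary finite dimensional super Lie algebra $\g=\g_0\oplus\g_1$ by those of its even part. The ground field $k$ is any field of characteristic $0$. We say that a graded prime ideal $I$ of $\U(\g)$ \emph{lies over} a prime ideal $P$ of $\U(\g_0)$ if $P$ is minimal over $I\cap\U(\g_0)$. To $I$ we attach a formal combination
\[ r(I)=\sum_P m(I,P)\,[P] \]
of the primes over which it lies, with positive rational coefficients (see Subsection \ref{ss:op}). Our results are the following.

First, the matrix $(m(I,P))$ has finitely many nonzero entries in each row and in each column, its rows are linearly independent, and so are its columns (see Theorem \ref{teo:matrix}). In particular, $r(I)$ determines $I$. Second, there is a bijection
\[ \Phi:\Spec_{\mathrm{gr}}\U(\g)\longrightarrow\Spec\U(\g_0) \]
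such that every $I$ lies over $\Phi(I)$ (see Theorem \ref{teo:bij}). It matches graded primitive ideals with primitive ideals, and preserves Gelfand--Kirillov dimensions and associated varieties (see Corollary \ref{coro:prim}). When $k$ is algebraically closed and $\g_0$ is algebraic, M.~Duflo \cite{Duf82} and C.~Moeglin and R.~Rentschler \cite{MR84} classified $\Prim\U(\g_0)$ by means of coadjoint orbits and primitive ideals of reductive Lie algebras. Thus the same parameters index the graded primitive ideals of $\U(\g)$, whatever the odd part is.

Let us recall the earlier work. The correspondence given by lying over was studied by E.~Letzter, who showed that it respects primitivity \cite{Let89} and that it has finite fibres for a large class of ring extensions \cite{Let92b}. He obtained a bijection of primitive spectra when $\g$ is completely solvable \cite{Let92a}, and when $\g$ is classical of type I \cite{Let96}. The first of these is what gives the bijectivity of the Dixmier map for nilpotent super Lie algebras in the article of E.~Herscovich \cite{Her12}, which was our starting point. The second was extended to simple modules by C.-W.~Chen and V.~Mazorchuk \cite{ChM21}. For classical simple $\g$, I.~Musson \cite{Mus92} proved that every graded primitive ideal is the annihilator of a simple highest weight module. For basic classical $\g$, comparisons with $\g_0$ are known for strongly typical central characters \cite{Gor02} and for generic weights \cite{CoM16}, and the inclusions of primitive ideals were studied in \cite{Cou16}. The bijections above depend on a flag of subalgebras or on a short $\ZZ$-grading. We need no such structure. Our theorems include the algebras of type II, of queer type and of Cartan type, as well as those that are neither solvable nor semisimple.

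The matrix $(m(I,P))$ is canonical, but $\Phi$ is not: it is extracted from the matrix by the marriage theorem. This dependence on choices cannot be removed, even for $\mathfrak{gl}(1|1)$, and the analogous statement for simple modules is false (see Subsection \ref{ss:cons}). We make no claim about inclusions of ideals.

The proof has two independent halves. For the rows we use that an even trace on $\U(\g)$ is determined by its restriction to $\U(\g_0)$. This is a simple form of a result of A.~Sergeev and M.~Gorelik on the twisted adjoint action (see \cite{Gor00}, \S 3.1). A prime factor of $\U(\g)$ usually has no nonzero trace, but its reductions modulo $p$ have many. For the columns we show that the image of the operator ``tensoring with $\Lambda\g_1$'' is annihilated by no nonzero finitely supported function on $\Spec\U(\g_0)$. The point is that $\Lambda\g_1$ divides its odd Adams powers, and that a high Adams power moves a prime ideal far away, apart from a positive multiple of the ideal itself. We prove this for every Lie algebra by combining the classical induction along abelian and Heisenberg ideals (\textit{cf.}~\cite{Dix96}, \cite{Duf82}) with the theory of projective functors of J.~Bernstein and S.~Gelfand \cite{BG80}.

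The article is divided as follows. Section \ref{sec:gen} introduces cycles of prime ideals, which are a convenient form of the additivity principle of A.~Joseph and L.~Small \cite{JS78}. Section \ref{sec:rows} proves the independence of the rows. Section \ref{sec:tensor}, which concerns only ordinary Lie algebras, studies tensor products. The last section proves the main theorems and derives some consequences.

\section{Generalities on prime ideals}\label{sec:gen}

All (super) Lie algebras are finite dimensional, and Noetherian means left and right Noetherian. Ideals are two-sided. Ideals and modules are graded only when we say so. We use Goldie's theory freely (see \cite{GW04}).

\subsection{Graded prime ideals}

We write $U=\U(\g)$ and $U_0=\U(\g_0)$, and denote by $\sigma$ the parity automorphism of $U$. The ring $U$ is Noetherian, and free of finite rank over $U_0$ on both sides. We need two known facts.

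\begin{itemize}
\item[(P1)] The graded prime ideals of $U$ are the ideals $I=\PP\cap\sigma\PP$ with $\PP\in\Spec U$. The minimal primes over $I$ are $\PP$ and $\sigma\PP$, and $I$ is graded primitive if and only if $\PP$ is primitive (\cite{CM84}; see \cite{Let99}, 3.2 and 3.3). Note that $I\cap U_0=\PP\cap U_0$.
\item[(P2)] If $P$ is a minimal prime over $\PP\cap U_0$, then $\PP$ is primitive if and only if $P$ is primitive (\cite{Let89}; apply \cite{Let99}, 4.1(i), on both sides).
\end{itemize}

\subsection{The cycle of a bimodule}

Let $R$ be a Noetherian ring, and let $\Cyc(R)$ be the $\QQ$-vector space with basis the symbols $[P]$, for $P\in\Spec R$. Denote by $Q_P$ the Goldie quotient ring of $R/P$.

An \emph{$R$-space} is an $(R,D)$-bimodule $M$, where $D$ is some division ring, such that $\dim M:=\dim_DM$ is finite. Even when $R$ is an algebra over a field, we do not ask $D$ to be one. Subspaces, simplicity and composition series refer to the bimodule structure. The annihilator in $R$ of a simple $R$-space is prime. We define the \emph{cycle} of $M$ by
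\[ c_R(M)=\sum_S\dim(S)\,[\Ann_RS]\in\Cyc(R), \]
where $S$ runs over the factors of a composition series. It is additive on short exact sequences.

\begin{lema}\label{lema:simple}
Let $P\in\Spec R$.
\begin{itemize}
\item[(i)] The action of $R$ on a simple $R$-space with annihilator $P$ extends to $Q_P$.
\item[(ii)] If $R$ acts on an $R$-space $M$ through an action of $Q_P$, then every subspace is a $Q_P$-submodule, and $c_R(M)=\dim(M)[P]$.
\end{itemize}
\end{lema}
\noindent\textbf{Proof.}
(i) Let $S$ be such a space. Its torsion submodule over $R/P$ is a subspace. If it were $S$, a single regular element of $R/P$ would kill a $D$-basis of $S$, and hence all of $S$. This is impossible, so regular elements act injectively. They act bijectively because $\dim S$ is finite.

(ii) Regular elements of $R/P$ act injectively, hence bijectively, on each subspace. So the composition factors are nonzero modules over the simple ring $Q_P$, and their annihilator in $R$ is $P$.
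\qed\medskip

Write $Q_P=\mathrm{End}_{D_P}(S_P)$, where $S_P$ is the simple $Q_P$-module and $D_P$ is a division ring. By the lemma, $S_P$ is a simple $R$-space with annihilator $P$. Its dimension is the Goldie rank of $R/P$.

\begin{lema}\label{lema:push}
Let $R'$ be a Noetherian ring and $X$ an $(R',R)$-bimodule which is free of finite rank over $R$. There is a unique linear map $X_*:\Cyc(R)\to\Cyc(R')$ such that
\[ c_{R'}(X\otimes_RM)=X_*\,c_R(M) \]
for every $R$-space $M$. The coefficients of $X_*[P]$ are nonnegative.
\end{lema}
\noindent\textbf{Proof.}
We are forced to set $X_*[P]=c_{R'}(X\otimes_RS_P)/\dim S_P$. By exactness it suffices to check the formula for a simple $M$, with annihilator $P$ say. By Lemma \ref{lema:simple} and Morita theory, $M\simeq S_P\otimes_{D_P}M'$ for a $(D_P,D)$-bimodule $M'$.

Let $S_j$ be the composition factors of the $R'$-space $X\otimes_RS_P$, and $P_j$ their annihilators. Then $X\otimes_RM$ has a filtration with factors $S_j\otimes_{D_P}M'$. These are $Q_{P_j}$-modules of dimension $\dim S_j\cdot\dim M'$. Hence
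\[ c_{R'}(X\otimes_RM)=\dim(M')\,c_{R'}(X\otimes_RS_P). \]
Since $c_R(M)=\dim(M')\dim(S_P)[P]$, the formula follows.
\qed

\subsection{Restriction, induction and tensor products}\label{ss:op}

By Lemma \ref{lema:push}, restriction and induction of modules define linear maps
\[ \res:\Cyc(U)\to\Cyc(U_0),\qquad \ind:\Cyc(U_0)\to\Cyc(U). \]
Let $\fl$ be a Lie algebra over a field and $E$ a finite dimensional $\fl$-module. The functor $E\otimes(-)$ is given by the bimodule $E\otimes\U(\fl)$, so it defines an endomorphism $T_E$ of $\Cyc(\U(\fl))$. This operator depends only on the composition factors of $E$, and $T_ET_{E'}=T_{E\otimes E'}=T_{E'}T_E$.

By the PBW Theorem, the restriction of $U\otimes_{U_0}M$ to $U_0$ has a natural filtration with factors $\Lambda^i\g_1\otimes M$. Therefore
\begin{equation}\label{eq:resind}
\res\circ\ind=T_{\Lambda\g_1}.
\end{equation}

As $\sigma$ fixes $U_0$ pointwise, $\res[\PP]=\res[\sigma\PP]$. For a graded prime $I=\PP\cap\sigma\PP$ we may thus define
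\[ r(I)=\res[\PP]=\sum_Pm(I,P)\,[P]. \]
Up to the ratio of the Goldie ranks of $U_0/P$ and $U/\PP$, the number $m(I,P)$ is the multiplicity that appears in the additivity principle \cite{JS78}.

\section{Independence of the restriction cycles}\label{sec:rows}

In this section we prove that the cycles $r(I)$ are linearly independent. We first express them by classes of finitely generated modules, then treat finite dimensional modules in characteristic $p$, and finally reduce to that case.

\subsection{Growth of modules}

Let $X$ be a finitely generated left or right $U_0$-module. A good filtration defines its Gelfand--Kirillov dimension $d(X)$, its multiplicity $e(X)$ and its associated variety $\V(X)\subseteq\g_0^*$ (see \cite{KL00}, Ch.~7). Modules over $U$ are regarded as $U_0$-modules.

Let $G_d(\g_0)$ be the $\QQ$-vector space generated by the classes of the finitely generated left $U_0$-modules $X$ with $d(X)\le d$. The relations are additivity on short exact sequences, and $[X]=0$ when $d(X)<d$. We recall three standard remarks, in which $A$ denotes a semiprime factor ring of $U$ or of $U_0$.

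\begin{itemize}
\item[(G1)] If an ideal $J$ of $A$ lies in no minimal prime, then $d(A/J)<d(A)$. Indeed, $J$ contains a regular element $c$, and $Ac\simeq A$.
\item[(G2)] Let $A$ be prime, with quotient ring $Q$, and let $X\neq0$ be a finitely generated torsion-free left or right $A$-module. Its \emph{rank} $\rho=b/a$ is the length of its localization divided by the length of $Q$. Clearing denominators, we see that $X^a$ and $A^b$ embed in each other. Hence $d(X)=d(A)$, $\V(X)=\V(A)$ and $e(X)=\rho\,e(A)$. For left modules, also $[X]=\rho[A]$ in $G_{d(A)}(\g_0)$.
\item[(G3)] Let $X$ be a $U_0$-bimodule, finitely generated on the left and locally finite under $\ad\g_0$. Then $X$ is finitely generated on the right, and $d$, $e$ and $\V$ are the same on both sides. Indeed, a finite dimensional $\ad$-stable generating subspace $X_0$ satisfies $F^nU_0\cdot X_0=X_0\cdot F^nU_0$ for the canonical filtration.
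\end{itemize}

\begin{lema}\label{lema:growth}
Let $I$ be a graded prime ideal of $U$, and $d=d(U/I)$. Then $m(I,P)\neq0$ if and only if $I$ lies over $P$. In that case $d(U_0/P)=d$ and $\V(U_0/P)=\V(U/I)$. Moreover, in $G_d(\g_0)$,
\begin{equation}\label{eq:class}
\frac{[U/I]}{e(U/I)}=\sum_Pm(I,P)\,\frac{[U_0/P]}{e(U_0/P)}.
\end{equation}
\end{lema}
\noindent\textbf{Proof.}
Write $I=\PP\cap\sigma\PP$, $A=U/\PP$ and $Q=Q_\PP$. Choose a composition series $0=Y_0\subset\dots\subset Y_t=Q$ of the $(U_0,Q)$-bimodule $Q$. Let $P_j$ be the left annihilator of $Y_j/Y_{j-1}$, and let $\rho_j$ be its length over $Q$ divided by the length of $Q$. The equivalence $(-)\otimes_QS_\PP$ turns this series into a composition series of the $U_0$-space $S_\PP$. Hence $r(I)=\sum_j\rho_j[P_j]$. By Lemma \ref{lema:simple}, regular elements of $U_0/P_j$ act bijectively on $Y_j/Y_{j-1}$.

The bimodule $X_j=(A\cap Y_j)/(A\cap Y_{j-1})$ embeds in $Y_j/Y_{j-1}$ and generates it over $Q$. So it is torsion-free over $U_0/P_j$ on the left, and torsion-free of rank $\rho_j$ over $A$ on the right. Both $A$ and $X_j$ satisfy the hypotheses of (G3). Using (G2) on each side, we get $d(U_0/P_j)=d(A)$, $\V(U_0/P_j)=\V(A)$ and
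\[ [X_j]=\frac{e(X_j)}{e(U_0/P_j)}\,[U_0/P_j]=\rho_j\,e(A)\,\frac{[U_0/P_j]}{e(U_0/P_j)}. \]
Summing over $j$ gives \eqref{eq:class} with $A$ in place of $U/I$.

If $\PP\neq\sigma\PP$, then $U/I$ embeds in $U/\PP\oplus U/\sigma\PP$, with cokernel of smaller dimension by (G1). The two summands are isomorphic over $U_0$. So passing from $A$ to $U/I$ doubles the class and the multiplicity, and preserves $d$ and $\V$.

Finally, $P_1\cdots P_t\subseteq I\cap U_0\subseteq P_j$ for all $j$. Hence every minimal prime over $I\cap U_0$ is some $P_j$. By (G1) there is no strict inclusion among the $P_j$, so all of them are minimal.
\qed

\subsection{Traces}

In this subsection only, $\g$ is defined over an algebraically closed field $F$ of characteristic $p>3$. We denote by $K(U)$ and $K(U_0)$ the Grothendieck groups of finite dimensional modules. They are free abelian groups, and $\sigma$ acts on $K(U)$ by twisting.

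\begin{lema}\label{lema:trace}
If $x\in K(U)$ is fixed by $\sigma$ and restricts to zero in $K(U_0)$, then $x=0$.
\end{lema}
\noindent\textbf{Proof.}
We claim that every even element of $U$ is congruent to an element of $U_0$ modulo the span of the ordinary commutators $ab-ba$. We use induction on the PBW degree. It suffices to consider $w=y_1\cdots y_ru$, where $y_i\in\g_1$, $r>0$ is even, and $u$ is a product of elements of $\g_0$. Then
\[ w\equiv y_2\cdots y_r\,u\,y_1=-w+(\text{even terms of lower degree}), \]
because $y_1$ has to be moved past $r-1$ odd elements. As $2$ is invertible, the claim follows.

Suppose that $x=\sum_Sa_S[S]\neq0$, where $S$ runs over simple modules. After dividing $x$ by an integer, we may assume that the $a_S$ are coprime. Consider the linear form $t=\sum_Sa_S\mathrm{tr}_S$ on $U$, where $\mathrm{tr}_S$ is the ordinary trace. It vanishes on commutators. It vanishes on $U_0$ by hypothesis, and on odd elements because $t\circ\sigma=t$. By the claim, $t=0$. By the density theorem, the traces of nonisomorphic simple modules are linearly independent over $F$. Hence $p$ divides every $a_S$, a contradiction.
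\qed

\subsection{Reduction modulo $p$}

We return to characteristic $0$.

\begin{prop}\label{prop:rows}
The cycles $r(I)$, for $I\in\Spec_{\mathrm{gr}}U$, are linearly independent.
\end{prop}
\noindent\textbf{Proof.}
Suppose not. By Lemma \ref{lema:growth}, there are distinct graded primes $I_1,\dots,I_s$, all with $d(U/I_i)=d$, and nonzero integers $a_i$ such that
\begin{equation}\label{eq:rel}
\sum_ia_i\,[U/I_i]=0\quad\text{in }G_d(\g_0).
\end{equation}
For $j\neq1$, the ideal $I_j$ lies in no minimal prime over $I_1$. Otherwise (P1) and (G1) would give $I_j=I_1$. Hence, by (G1),
\begin{equation}\label{eq:small}
d\bigl(U/(I_1+I_j)\bigr)<d\qquad(j\neq1).
\end{equation}

We first move this situation to positive characteristic. The identity \eqref{eq:rel} follows from finitely many isomorphisms and short exact sequences of finitely generated $U_0$-modules of dimension at most $d$, and from the fact that certain of these modules have smaller dimension. Choose a finitely generated subring $\mathcal O\subseteq k$, containing $1/6$, over which the following are defined: $\g$, homogeneous generators of the $I_i$, and presentations of these modules and maps.

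After inverting one element of $\mathcal O$, the sequences are exact over $\mathcal O$, since their homology is finitely generated and vanishes over $k$. Give good filtrations to the $\mathcal O$-forms of all the modules involved, including those in \eqref{eq:small}. By generic freeness, after inverting one more element, the associated graded modules are free over $\mathcal O$. Then base change to a residue field $F$ of $\mathcal O$ preserves the exact sequences and the Hilbert functions. We take $F$ finite; its characteristic $p$ is greater than $3$.

Keeping the same notation, we now have a super Lie algebra $\g$ over $F$ and graded ideals $I_i$ of $U$ such that $d(U/I_i)=d$ and \eqref{eq:rel} and \eqref{eq:small} hold. The $I_i$ need no longer be prime.

For each element $y$ of a basis of $\g_0$, the operators $(\ad y)^{p^j}$ on $\g$ are linearly dependent. So some monic $p$-polynomial in $y$ is central in $U$. These elements generate a central subalgebra $Z\subseteq U_0$ of $U$ over which $U_0$ and $U$ are finite modules. For a finitely generated $U_0$-module $X$, the number $d(X)$ is the dimension of its support in $\Spec Z$.

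Choose a prime $\q$ in the support of $U/I_1$ with $\dim Z/\q=d$. Let $\kappa$ be its residue field and $\bar\kappa$ an algebraic closure. If $d(X)\le d$, then $X_\q$ has finite length over $Z_\q$, and it is zero if $d(X)<d$. Put
\[ \Theta(X)=\sum_{n\ge0}\bigl[(\q^nX_\q/\q^{n+1}X_\q)\otimes_\kappa\bar\kappa\bigr]\in K(\U(\g_0\otimes\bar\kappa)). \]
This is obtained from the composition factors of the $(U_0)_\q$-module $X_\q$ by extension of scalars, so it is additive. Thus $\Theta$ factors through $G_d(\g_0)$, after tensoring with $\QQ$.

The same formula, applied to the $U$-module $U/I_i$, defines a class $x_i\in K(\U(\g\otimes\bar\kappa))$ which restricts to $\Theta(U/I_i)$. It is fixed by $\sigma$, because $I_i$ is graded and $Z$ is even. Lemma \ref{lema:trace} and \eqref{eq:rel} give $\sum_ia_ix_i=0$.

Now $x_1\neq0$ by the choice of $\q$. A simple module occurring both in $x_1$ and in $x_j$, with $j\neq1$, would be a module over $(U/(I_1+I_j))\otimes_Z\bar\kappa$. This ring is zero by \eqref{eq:small}. Hence $a_1=0$, a contradiction.
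\qed

\section{Tensor products and prime ideals of Lie algebras}\label{sec:tensor}

In this section $\fl$ is an ordinary Lie algebra over a field $k$ of characteristic $0$, and $V$ is an $\fl$-module of finite dimension $m$.

\subsection{Adams operations}

For an odd integer $n\ge1$, write $\prod_{i=1}^m(1+x_i^n)$ as an integer polynomial in the elementary symmetric functions $e_1,\dots,e_m$. Substituting $T_{\Lambda^iV}$ for $e_i$, we obtain an endomorphism $N_n$ of $\Cyc(\U(\fl))$. It is the operator attached to the $n$-th Adams power of $\Lambda V$, and $N_1=T_{\Lambda V}$. Since $n$ is odd, $1+x$ divides $1+x^n$, and so
\begin{equation}\label{eq:div}
N_n=N_1N_n'
\end{equation}
for some endomorphism $N_n'$.

\begin{teo}\label{teo:adams}
Let $P,P'\in\Spec\U(\fl)$.
\begin{itemize}
\item[(a)] There are only finitely many primes $P''$ such that $[P]$ occurs in $N_1[P'']$.
\item[(b)] For all sufficiently large odd $n$, the coefficient of $[P']$ in $N_n[P]$ is zero if $P'\neq P$, and positive if $P'=P$.
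\end{itemize}
\end{teo}

The proof occupies the rest of the section. We first record the consequence that we need.

\begin{coro}\label{coro:dense}
Let $\varphi$ be a linear form on $\Cyc(\U(\fl))$ which is nonzero on only finitely many $[P]$. If $\varphi\circ N_1=0$, then $\varphi=0$.
\end{coro}
\noindent\textbf{Proof.}
By \eqref{eq:div}, $\varphi(N_n[P])=0$ for all $P$ and all odd $n$. For large $n$, item (b) shows that $\varphi(N_n[P])$ is a positive multiple of $\varphi([P])$.
\qed\medskip

The operators $T_{\Lambda^iV}$ do not change if we replace $V$ by the direct sum of its composition factors. In proving the theorem we may therefore assume that $V$ is semisimple.

\subsection{The reductive case}\label{ss:red}

Suppose that $\fl$ is reductive. Let $\bar k$ be an algebraic closure of $k$, and $\Omega$ an algebraically closed extension of $\bar k$ of infinite transcendence degree. Fix a Cartan subalgebra $\ft$ of $\fl\otimes\bar k$ and a positive system of roots.

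For $\lambda\in\ft^*\otimes_{\bar k}\Omega$, let $M(\lambda)$ and $L(\lambda)$ be the Verma module and the simple module of highest weight $\lambda-\rho$ over $\fl_\Omega=\fl\otimes\Omega$. Let $\chi_\lambda$ be their central character. A root $\alpha$ is \emph{integral} for $\lambda$ if $\langle\lambda,\alpha^\vee\rangle\in\ZZ$. The reflections in the integral roots generate the \emph{integral Weyl group} of $\lambda$. We call $\lambda$ \emph{dominant} if $\langle\lambda,\alpha^\vee\rangle\notin\ZZ_{<0}$ for all positive roots $\alpha$.

We use the following results, in which $E$ is a finite dimensional semisimple $\fl_\Omega$-module. They are usually stated for semisimple Lie algebras. The center of $\fl$ causes no difficulty, as it acts diagonalizably on the modules $E$.

\begin{itemize}
\item[(R1)] A prime ideal of $\U(\fl_\Omega)$ containing a maximal ideal of the center is the annihilator of some $L(\lambda)$ (\cite{Duf77}; see \cite{Jan83}, Kap.~7).
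\item[(R2)] If $X$ has central character $\chi_\lambda$, then $E\otimes X$ is a direct sum of submodules with generalized central characters $\chi_{\lambda+\mu}$, for $\mu$ a weight of $E$ (\cite{Kos75}; see \cite{BG80}, \S 2).
\item[(R3)] Let $\lambda_0$ be dominant. On the category of all modules with central character $\chi_{\lambda_0}$, a direct summand of a functor $E\otimes(-)$ is determined up to isomorphism by the class of its value on $M(\lambda_0)$ in the Grothendieck group of category $\mathcal O$ (\cite{BG80}, \S 3).
\item[(R4)] Let $\lambda_0$ be dominant, and let $\nu$ be an integral weight with $\langle\nu,\alpha^\vee\rangle=0$ for all the integral roots $\alpha$ of $\lambda_0$. The translation functor $\theta_\nu$ is an equivalence from the modules with generalized central character $\chi_{\lambda_0}$ to those with generalized central character $\chi_{\lambda_0+\nu}$. It is a summand of some $E\otimes(-)$. It sends $M(\lambda_0)$ to $M(\lambda_0+\nu)$, and $L(w\lambda_0)$ to $L(w\lambda_0+\nu)$ for $w$ in the integral Weyl group. The annihilator of $\theta_\nu X$ depends only on that of $X$ (\cite{BG80}, \S 4; \cite{Jan83}, Kap.~4 and 5).
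\end{itemize}

Let $Z$ be the center of $\U(\fl)$. Put
\[ J(\lambda)=\Ann_{\U(\fl)}L(\lambda),\qquad \q_\lambda=J(\lambda)\cap Z, \]
and let $Y_\lambda\subseteq\ft^*$ be the irreducible $\bar k$-subvariety with generic point $\lambda$.

If $Y_\lambda=Y_{\lambda'}$, some $\bar k$-automorphism of $\Omega$ sends $\lambda$ to $\lambda'$. Hence \emph{$J(\lambda)$ depends only on $Y_\lambda$}. Moreover, for each prime $\q$ of $Z$ the set
\[ \Y(\q)=\{Y_\lambda:\q_\lambda=\q\} \]
is finite. Indeed, the Noetherian ring $\bar k[\ft^*]$ is integral over $Z$ through the Harish-Chandra homomorphism, so only finitely many of its primes contract to $\q$.

\emph{Every prime $P$ of $\U(\fl)$ is some $J(\lambda)$.} To see this, embed the domain $Z/(P\cap Z)$ in $\Omega$ over $k$. The prime ring $A=\U(\fl)/P$ is torsion-free over this domain, so it embeds in $A\otimes_Z\Omega$. The latter is a factor ring of $\U(\fl_\Omega)$ on which the center acts by a character. Some product of its minimal primes is zero, so one of them meets $A$ in zero. Now apply (R1).

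Let $S_\lambda$ be the simple space attached in Section \ref{sec:gen} to the prime ideal $\Ann L(\lambda)$ of $\U(\fl_\Omega)$. On $S_\lambda$, and on its tensor products with finite dimensional modules, $\Omega$ acts through the center of the division ring. So these spaces have the same subspaces over $\U(\fl)$ as over $\U(\fl_\Omega)$. In particular,
\[ c_{\U(\fl)}(S_\lambda)=\dim(S_\lambda)\,[J(\lambda)]. \]

\medskip\noindent\textbf{Proof of Theorem \ref{teo:adams} for reductive $\fl$.}
(a) Suppose that $[P]$ occurs in $N_1[J(\lambda)]$. By (R2), applied to $\Lambda V\otimes S_\lambda$, we have $Y_\lambda+\mu\in\Y(P\cap Z)$ for some weight $\mu$ of $\Lambda V$. This leaves finitely many possibilities for $Y_\lambda$, and hence for $J(\lambda)$.

(b) Write $P=J(\lambda)$ and $\lambda=w\lambda_0$, with $\lambda_0$ dominant and $w$ in the integral Weyl group. Put $Y=Y_{\lambda_0}$. Let $\sum_\mu b_\mu e^\mu$ be the formal character of $\Lambda V$. Call a weight $\mu$ of $\Lambda V$ \emph{neutral} if $Y+\bar k\mu=Y$. The weight $0$ occurs in $\Lambda V$ and is neutral. If $\mu$ is not neutral, the varieties $Y+n\mu$ are pairwise distinct, since $\ZZ$ is Zariski dense in $\bar k$.

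Let $\mu$ be neutral. If $\alpha$ is an integral root for $\lambda_0$, then $\alpha^\vee$ is constant on $Y$, so $\langle\mu,\alpha^\vee\rangle=0$. Thus (R4) applies to $\nu=n\mu$. Also $w\mu=\mu$, so $Y_{\lambda+n\mu}=wY+n\mu=Y_\lambda$ and $J(\lambda+n\mu)=P$. By (R4), $\theta_{n\mu}S_\lambda$ is a simple space whose annihilator in $\U(\fl_\Omega)$ is that of $L(\lambda+n\mu)$. Therefore
\begin{equation}\label{eq:transl}
c_{\U(\fl)}(\theta_{n\mu}S_\lambda)\ \text{ is a positive multiple of }[P].
\end{equation}

Write $N_n=T_{E^+}-T_{E^-}$, where $E^\pm$ are direct sums of tensor products of exterior powers of $V$. The difference of their formal characters is $\sum_\mu b_\mu e^{n\mu}$. Put $\q'=P'\cap Z$, and let $\pr$ be the projection onto the generalized central characters $\chi_\xi$ with $\q_\xi=\q'$. Then
\[ [\pr(E^+\otimes M(\lambda_0))]-[\pr(E^-\otimes M(\lambda_0))]=\sum_{\mu\,:\,Y+n\mu\in\Y(\q')}b_\mu\,[M(\lambda_0+n\mu)]. \]
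As $\Y(\q')$ is finite, only neutral weights can contribute when $n$ is large. All of them contribute if $\q'=P\cap Z$, and none does otherwise. By (R3) and (R4), for large $n$ there is an isomorphism of functors
\[ \pr(E^+\otimes-)\simeq\pr(E^-\otimes-)\oplus\bigoplus_\mu\theta_{n\mu}^{\oplus b_\mu}, \]
where $\mu$ runs over the contributing weights.

Evaluate this isomorphism on $S_\lambda$. By naturality it commutes with the division ring, so we may take cycles. By \eqref{eq:transl}, the part of $N_n[P]$ supported on the primes that meet $Z$ in $\q'$ is a positive multiple of $[P]$ if $\q'=P\cap Z$, and is zero otherwise. This proves (b).
\qed

\subsection{Localization along an abelian ideal}

Let $\fl$ be arbitrary, and let $\fa$ be an abelian ideal of $\fl$ which acts trivially on $V$. For every prime $P$ of $\U(\fl)$, the ideal $P\cap S(\fa)$ is an $\fl$-stable prime of $S(\fa)$ (\cite{Dix96}, 3.3.4). So $\Spec\U(\fl)$ is the disjoint union of the sets
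\[ \mathcal S_\p=\{P:P\cap S(\fa)=\p\}. \]

Fix $\p$ with $\mathcal S_\p\neq\emptyset$, and let $K$ be the field of fractions of $S(\fa)/\p$. The elements of $S(\fa)$ are locally $\ad$-nilpotent on $\U(\fl)$. We may therefore form the Ore localization $B$ of $\U(\fl)/\p\U(\fl)$ at $S(\fa)\setminus\p$. It is a Noetherian ring, generated by $K$ and the image of $\fl$.

Let $S$ be a simple $\U(\fl)$-space with annihilator in $\mathcal S_\p$, and let $f\in S(\fa)\setminus\p$. The elements killed by a power of $f$ form a subspace of $S$. It is not all of $S$, since no power of $f$ lies in $\p$. Hence $f$ acts bijectively, and $S$ is a $B$-space. Conversely, a $B$-space has the same subspaces over $B$ as over $\U(\fl)$, and its cycle is supported on $\mathcal S_\p$. Localization identifies $\mathcal S_\p$ with $\Spec B$.

If $M$ is a $B$-space, so is $\Lambda^iV\otimes M$, with $K$ acting on the second factor. Thus all our operators preserve the span of each $\mathcal S_\p$. \emph{It suffices to prove Theorem \ref{teo:adams} with all the primes in one set $\mathcal S_\p$.}

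\begin{lema}\label{lema:reduce}
Let $\h$ be a Lie algebra over $K$, and let $\U(\h)\to B$ be a ring homomorphism which is the identity on $K$, with image $C$. Let $V'=K\otimes V$ be given a structure of $\h$-module. Suppose that:
\begin{itemize}
\item[(i)] $B$ has a basis $(u_\alpha)$ as a left $C$-module such that every ideal $J$ of $B$ equals $\bigoplus_\alpha(J\cap C)u_\alpha$;
\item[(ii)] $P\cap C$ is prime for every prime $P$ of $B$;
\item[(iii)] $\Lambda^iV\otimes_kM\simeq\Lambda^iV'\otimes_KM$ as $\U(\h)$-spaces, for every $i$ and every $B$-space $M$.
\end{itemize}
If Theorem \ref{teo:adams} holds for $(\h,V')$, then it holds for the primes in $\mathcal S_\p$.
\end{lema}
\noindent\textbf{Proof.}
For $P\in\Spec B$, let $P^\flat$ be the inverse image of $P\cap C$ in $\U(\h)$. The map $P\mapsto P^\flat$ takes primes to primes by (ii), and is injective by (i).

By (i), $B/P$ is a free left $C/(P\cap C)$-module. So a regular element of $C/(P\cap C)$ has zero right annihilator in the prime Noetherian ring $B/P$, and is therefore regular in it. By Lemma \ref{lema:simple}, a simple $B$-space $S$ with annihilator $P$ satisfies $c_{\U(\h)}(S)=\dim(S)[P^\flat]$. Hence $c_{\U(\h)}(M)=c_B(M)^\flat$ for every $B$-space $M$.

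By (iii) and Lemma \ref{lema:push}, the map $\flat$ intertwines $T_{\Lambda^iV}$ with $T_{\Lambda^iV'}$. It therefore intertwines the operators $N_n$. As it sends distinct basis elements to distinct basis elements, (a) and (b) pass from $\h$ to $\mathcal S_\p$.
\qed

\begin{lema}\label{lema:stab}
Let $\fa\neq0$. There are data as in Lemma \ref{lema:reduce} with $\dim_K\h<\dim_k\fl$, except possibly when $\fa=kz$ is a central line and $z\notin\p$.
\end{lema}
\noindent\textbf{Proof.}
The action of $\fl$ on $K$ by derivations gives a $K$-linear map $a:K\otimes\fl\to\mathrm{Der}_kK$. Let $s$ be its rank and $\tilde\h$ its kernel. Let $\chi:K\otimes\fa\to K$ be the $K$-linear form extending the natural map $\fa\to K$. Then
\[ \tilde\h=\{\xi\in K\otimes\fl:\chi([\xi,\fa])=0\}. \]
This is a subalgebra of the $K$-Lie algebra $K\otimes\fl$, and $\ker\chi$ is an ideal of it. Put $\h=\tilde\h/\ker\chi$. Its dimension is $\dim\fl-s-\dim\ker\chi$. This is smaller than $\dim\fl$ unless $s=0$ and $\ker\chi=0$, which forces the exceptional case of the statement.

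Define $\pi:K\otimes\fl\to B$ by $\pi(f\otimes x)=fx$, and let $\mathcal L$ be its image. We have $[\pi(\xi),f]=a(\xi)(f)$ for $f\in K$, and
\[ [fx,gy]=fg[x,y]+f\,a(x)(g)\,y-g\,a(y)(f)\,x \]
in $B$, for $f,g\in K$ and $x,y\in\fl$. So $\mathcal L$ is closed under commutators, $\pi(\tilde\h)$ is the centralizer of $K$ in $\mathcal L$, and the restriction of $\pi$ to $\tilde\h$ is a Lie homomorphism. It kills $\ker\chi$. We obtain a homomorphism $\U(\h)\to B$, whose image $C$ commutes with $K$.

Choose $t_1,\dots,t_s\in K$ and $\partial_1,\dots,\partial_s\in\mathcal L$ with $[\partial_i,t_j]=\delta_{ij}$. Then $\mathcal L=\pi(\tilde\h)\oplus\bigoplus_iK\partial_i$. By the Jacobi identity, $[\partial_i,\pi(\tilde\h)]$ commutes with $K$, and $[\partial_i,\partial_j]$ commutes with $t_1,\dots,t_s$. So both lie in $\pi(\tilde\h)$. It follows that $\ad\partial_i$ preserves $C$, and that the ordered monomials $\partial^\alpha$ span $B$ as a left $C$-module.

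The derivation $\ad t_j$ kills $C$, and acts on the ordered monomials as minus the $j$-th partial derivative. Suppose that $\sum c_\alpha\partial^\alpha$ lies in an ideal $J$, possibly zero. If $\alpha$ has maximal degree, applying $\prod_j(\ad t_j)^{\alpha_j}$ gives $\alpha!\,c_\alpha\in J$. By induction, all the $c_\alpha$ lie in $J$. This proves (i).

Let $P$ be a prime of $B$. The ideal $P\cap C$ is stable under the derivations $\ad\partial_i$. In characteristic $0$, so is each minimal prime $\q$ over it (\cite{Dix96}, 3.3.3). Hence $\q B$ is an ideal of $B$. Some product of the ideals $\q B$ lies in $P$, so one of the $\q$ equals $P\cap C$. This proves (ii).

Finally, $V'$ is a module over $K\otimes\fl$ killed by $K\otimes\fa$, so it is an $\h$-module. Let $\xi=\sum f_j\otimes x_j\in\tilde\h$. Then $\pi(\xi)$ sends $v\otimes u\in\Lambda^iV\otimes M$ to
\[ \sum_jx_jv\otimes f_ju+v\otimes\pi(\xi)u. \]
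This is the diagonal action on $\Lambda^iV'\otimes_KM$, which proves (iii).
\qed

\subsection{The induction}

\noindent\textbf{Proof of Theorem \ref{teo:adams}.}
We use induction on $\dim\fl$, for all fields of characteristic $0$ at once. Let $\mathfrak r$ be the radical of $\fl$, and $\n=[\fl,\mathfrak r]$. This is a nilpotent ideal which acts trivially on the semisimple module $V$. If $\n=0$, then $\fl$ is reductive and Subsection \ref{ss:red} applies. If $\n$ contains a nonzero abelian ideal of $\fl$ which is not a central line, Lemmas \ref{lema:reduce} and \ref{lema:stab} finish the proof.

In the remaining case, the center of $\n$ is a line $kz$, central in $\fl$, and it is the only nonzero abelian ideal of $\fl$ inside $\n$. Take $\fa=kz$. By the same lemmas, we need only treat the sets $\mathcal S_\p$ with $z\notin\p$. Then $K$ is central in $B$, and $z$ is a nonzero element of $K$.

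We claim that $[\n,\n]\subseteq kz$. Let $\n_2/kz$ be the center of $\n/kz$. By the Jacobi identity, $[\n,\n]$ commutes with $\n_2$. So $[\n,\n]\cap\n_2$ is an abelian ideal of $\fl$, and lies in $kz$. The image of $[\n,\n]$ in the nilpotent algebra $\n/kz$ is thus an ideal meeting the center trivially. Hence it is zero.

Next we find a decomposition $\fl=\m\oplus X$ with the following properties: $\m$ is a subalgebra containing $z$; $X\neq0$ and the bracket $X\times X\to kz$ is nondegenerate; $[\m,X]\subseteq X$; and either $XV=0$ or $[\m,X]=0$.

\begin{itemize}
\item If $\n\neq kz$, let $X$ be a complement of $kz$ in $\n$, and $\m=\{x\in\fl:[x,X]\subseteq X\}$. For $x\in\fl$, the $kz$-component of $(\ad x)|_X$ equals $(\ad y)|_X$ for a unique $y\in X$. So $\fl=\m\oplus X$, and $XV=0$.
\item If $\n=kz$, a Levi subalgebra $\mathfrak s=[\mathfrak s,\mathfrak s]$ commutes with $\mathfrak r$, and $[\mathfrak r,\mathfrak r]=kz$. Let $X$ be a complement in $\mathfrak r$ of its center, and let $\m$ be the sum of $\mathfrak s$ and that center. Then $[\m,X]=0$.
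\end{itemize}

The $K$-subalgebra $A$ of $B$ generated by $X$ is a Weyl algebra, hence central simple over $K$. The algebra $\m$ acts on $X$ by symplectic transformations. The usual embedding of $\mathfrak{sp}(X)$ in $A$ by quadratic elements gives a Lie homomorphism $\omega:\m\to A$ with $[\omega(x),y]=[x,y]$ for $y\in X$. Then $\theta(x)=x-\omega(x)$ commutes with $A$, and it follows that $\theta:\m\to B$ is a Lie homomorphism.

Put $\h=K\otimes\m$, and let $C$ be the image of the homomorphism $\U(\h)\to B$ induced by $\theta$. The commuting subalgebras $A$ and $C$ generate $B$. As $A$ is central simple, $B\simeq A\otimes_KC$, and $J\mapsto J\cap C$ is a bijection from the ideals of $B$ to those of $C$ which preserves primeness. So conditions (i) and (ii) of Lemma \ref{lema:reduce} hold.

Since $XV=0$ or $\omega=0$, the element $\theta(x)$ acts on $\Lambda^iV\otimes M$ as $x\otimes1+1\otimes\theta(x)$. This is condition (iii). Finally, $\dim_K\h<\dim_k\fl$, so the inductive hypothesis applies.
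\qed

\section{The bijection for arbitrary super Lie algebras}

Let $\g$ be a finite dimensional super Lie algebra over a field $k$ of characteristic $0$.

\subsection{The main theorems}

\begin{teo}\label{teo:matrix}
Consider the matrix $(m(I,P))$, with rows indexed by $\Spec_{\mathrm{gr}}\U(\g)$ and columns indexed by $\Spec\U(\g_0)$. Its entry $m(I,P)$ is nonzero exactly when $I$ lies over $P$. Moreover:
\begin{itemize}
\item[(i)] every row and every column has finitely many nonzero entries;
\item[(ii)] the rows are linearly independent;
\item[(iii)] the columns are linearly independent.
\end{itemize}
\end{teo}
\noindent\textbf{Proof.}
The first assertion is in Lemma \ref{lema:growth}, and (ii) is Proposition \ref{prop:rows}. The rows have finite support by definition. For the rest we use Section \ref{sec:tensor} with $\fl=\g_0$ and $V=\g_1$, so that $N_1=\res\circ\ind$ by \eqref{eq:resind}.

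Fix $P$, and let $I=\PP\cap\sigma\PP$ lie over it. Choose a simple $U_0$-subspace $S'$ of $S_\PP$, and let $P'$ be its annihilator. The natural map $U\otimes_{U_0}S'\to S_\PP$ is surjective. Hence $[\PP]$ occurs in $\ind[P']$, and $[P]$ occurs in $N_1[P']$. By Theorem \ref{teo:adams}(a) there are finitely many possible $P'$. Each $\ind[P']$ has finite support, so there are finitely many possible $\PP$. This proves (i).

A linear relation among columns is a linear form $\varphi$ on $\Cyc(U_0)$, nonzero on finitely many $[P]$, which kills every $r(I)$. By (P1), the $r(I)$ span the image of $\res$. So $\varphi\circ N_1=0$, and Corollary \ref{coro:dense} gives $\varphi=0$. This proves (iii).
\qed

\begin{teo}\label{teo:bij}
There is a bijection $\Phi:\Spec_{\mathrm{gr}}\U(\g)\to\Spec\U(\g_0)$ such that, for every $I$, the ideal $\Phi(I)$ is a minimal prime over $I\cap\U(\g_0)$.
\end{teo}
\noindent\textbf{Proof.}
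Form the bipartite graph in which $I$ is joined to $P$ when it lies over $P$. By Theorem \ref{teo:matrix}(i), every vertex has finitely many neighbours. By (ii) and (iii), any $n$ vertices on the same side have at least $n$ neighbours altogether.

M.~Hall's theorem \cite{Hal48} says that a family of finite sets, any $n$ of which have a union with at least $n$ elements, has a system of distinct representatives. It gives injections
\[ f:\Spec_{\mathrm{gr}}U\to\Spec U_0,\qquad g:\Spec U_0\to\Spec_{\mathrm{gr}}U, \]
each of which sends every vertex to a neighbour. The proof of the Cantor--Bernstein theorem then gives a bijection $\Phi$ such that, for every $I$, either $\Phi(I)=f(I)$ or $g(\Phi(I))=I$. In both cases $I$ lies over $\Phi(I)$.
\qed

\subsection{Some consequences}\label{ss:cons}

\subsubsection{Primitive ideals}

\begin{coro}\label{coro:prim}
Any $\Phi$ as in Theorem \ref{teo:bij} restricts to a bijection from the graded primitive ideals of $\U(\g)$ onto the primitive ideals of $\U(\g_0)$. The rings $\U(\g)/I$ and $\U(\g_0)/\Phi(I)$ have the same Gelfand--Kirillov dimension and the same associated variety.
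\end{coro}
\noindent\textbf{Proof.}
Apply (P1), (P2) and Lemma \ref{lema:growth}.
\qed\medskip

In dimension $0$ this gives a bijection between the finite dimensional simple graded $\g$-modules, up to change of parity, and the finite dimensional simple $\g_0$-modules. Each of the former has its partner as a composition factor over $\g_0$.

\subsubsection{Ideals with a canonical partner}

For the following ideals, the value of $\Phi^{-1}$ involves no choice.

\begin{coro}\label{coro:canon}
Let $P$ be a prime ideal of $\U(\g_0)$ which is the annihilator of a module induced from a subalgebra $\fb\subseteq\g_0$ acting on $\g_1$ by nilpotent operators. There is exactly one graded prime $I=\PP\cap\sigma\PP$ such that $I\cap\U(\g_0)$ has radical $P$, and $\Phi(I)=P$ for every $\Phi$. The Goldie rank of $\U(\g)/\PP$ is $2^j$ times that of $\U(\g_0)/P$, for some $0\le j\le\dim\g_1$.
\end{coro}
\noindent\textbf{Proof.}
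Let $X$ be the induced module and $E=\Lambda\g_1$. By Engel's theorem and the tensor identity, $E\otimes X$ has a finite filtration with factors $X$. So it is killed by a power of $P$. The annihilator of $E\otimes X$ depends only on that of $X$, so the same power kills $E\otimes S_P$. Thus all the primes occurring in $T_E[P]$ contain $P$.

These primes also have the same dimension as $P$. This follows from the argument of Lemma \ref{lema:growth}, applied to the bimodule $E\otimes U_0/P$ in place of $A$. By (G1) they all equal $P$. By \eqref{eq:resind}, every $\PP$ occurring in $\ind[P]$ then satisfies $\res[\PP]=[P]$. This gives the existence of $I$. Its uniqueness follows from Theorem \ref{teo:matrix}(ii), and $\Phi(I)=P$ because $I$ lies over no other prime.

Let $\gamma$ and $\gamma_0$ be the two Goldie ranks. A space which is a module over an $n\times n$ matrix ring has dimension divisible by $n$. Applying this to the composition factors of $S_\PP$ over $U_0$, we see that $\gamma_0$ divides $\gamma$. Applying it to those of $U\otimes_{U_0}S_P$, whose annihilators are $\PP$ or $\sigma\PP$, we see that $\gamma$ divides $2^{\dim\g_1}\gamma_0$.
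\qed\medskip

If $\g$ is nilpotent, the corollary applies to every $P$, with $\fb=\g_0$. So $\Phi$ is unique. When $k$ is algebraically closed, the composite of the Dixmier map of $\g_0$ with $\Phi^{-1}$ is the Dixmier map of \cite{Her12} (see Prop.~4.8 there).

\subsubsection{Two limitations}

\begin{ex}
In general $\Phi$ cannot be chosen to commute with the automorphisms of $\g$. Let $\g=\mathfrak{gl}(1|1)$, with even basis $h,z$, odd basis $x,y$, and nonzero brackets $[h,x]=x$, $[h,y]=-y$, $[x,y]=z$. Consider the two-dimensional simple module on which $z=1$ and $h$ has eigenvalues $\pm1/2$. Its annihilator is fixed by the automorphism which fixes $z$, sends $h$ to $-h$, and exchanges $x$ and $y$. This automorphism exchanges the two primes $(z-1,h\mp1/2)$ over which the annihilator lies.
\end{ex}

\begin{ex}
Theorem \ref{teo:bij} has no analogue for simple modules. Let $\g$ have even basis $h,e$ and odd basis $y$, with $[h,y]=y$, $[h,e]=2e$ and $[y,y]=2e$. The even part of $U$ is $U_0$. The simple graded module $L=k[y^{\pm1}]v$, with $hv=0$, is the sum of two nonisomorphic simple $\g_0$-modules, whose weights are the even and the odd integers.

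Let $L'$ be a simple graded module having one of these two as a composition factor. The homogeneous components of $L'$ are simple or zero over $U_0$, so one of them is that factor. Then $L'$ is a quotient of the module induced from it, which is $L$ up to parity. Thus two simple $\g_0$-modules occur in only one simple graded $\g$-module, up to parity.
\end{ex}

\end{document}
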